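\documentclass[prb,aps,twocolumn]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Inevitability of dynamical phase transitions in time-integrated observables of closed quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generating function of the time-integrated transverse magnetisation of the quantum Ising chain is singular on a whole curve, which ends at the static critical points \cite{Hickey2013}. The same singularity marks the onset of the many-body Zeno effect \cite{Biella2021}. Beyond solvable models, the evidence for such transitions has been numerical \cite{Hickey2014b,Malakar2024}. Here we prove that they are a general phenomenon. We consider any spin Hamiltonian with few-body interactions of bounded strength, in any dimension, and any sum of on-site observables with a non-degenerate lowest level. A continuum of transitions exists at positive counting field if and only if the product state that minimises the observable has an extensive energy variance. No integrability, symmetry or static transition is needed. Every piece of the phase boundary extends down to zero counting field, and its height obeys explicit upper and lower bounds. We also obtain exact sum rules. One of them gives an order parameter, accessible through quantum jump statistics, which vanishes identically above the highest transition and is positive below it.
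\end{abstract}

\maketitle

To establish a phase transition in an interacting system one usually needs either an exact solution or control over the phases on both sides of it. Both are hard to obtain for {\em dynamical} transitions, the singularities in the generating functions of time-integrated observables \cite{Garrahan2007,Garrahan2010}. In a closed quantum system these functions are governed by a non-Hermitian deformation of the Hamiltonian. When the deformation is weak the dominant state can lie anywhere in the many-body spectrum, beyond the reach of ground-state methods.

Hickey, Genway, Lesanovsky and Garrahan \cite{Hickey2013} introduced this class of transitions and used free fermions to find a semicircle of them in the quantum Ising chain. The same operator describes a monitored chain conditioned on the absence of quantum jumps. There the semicircle is a Zeno, or subradiance, transition \cite{Biella2021}, at which the scaling of entanglement changes \cite{Turkeshi2021}. Other free-fermion chains have been solved as well \cite{Lee2014,Zerba2023,Li2026}. Interacting models and higher dimensions were raised as open directions in Ref.~\onlinecite{Biella2021}. For non-integrable chains there are exact diagonalisation studies \cite{Hickey2014b,Malakar2024}. The closest to our problem is that of Malakar, Brenes, Segal and Silva \cite{Malakar2024}, whose data on rings of fewer than thirty spins indicate that the transition survives the breaking of integrability and of spin-flip symmetry. We know of no proof that it does.

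Here we give an existence proof for general spin systems which needs control over only one phase. That phase is treated with the expansion of Kirkwood and Thomas \cite{Kirkwood1983,Datta2002,Yarotsky2004,Bravyi2008}. We then show that it cannot fill the phase diagram, using the subharmonicity of spectral radii found by Vesentini \cite{Vesentini1968,Aupetit1991}. The resulting electrostatic picture is analogous to those of Yang and Lee for free energies \cite{Yang1952} and of Thouless for Lyapunov exponents \cite{Thouless1972}.

Take $N$ spins with $q$ states each, and the Hamiltonian
\begin{equation}
\hat H(\lambda)=\hat V-\lambda\hat k,\quad
\hat V=\sum_X V_X,\quad \hat k=\sum_{i=1}^N k_i .
\label{H}
\end{equation}
Each $k_i$ is a Hermitian operator on site $i$ with a non-degenerate lowest eigenvalue, which we shift to zero. Its other eigenvalues lie in $[\Delta,\Delta']$ with $\Delta>0$. The product eigenstates of $\hat k$ are $\ket{\alpha}$, with eigenvalues $k_\alpha$, and $\ket{\Omega}$ is the fully polarised one, $\hat k\ket{\Omega}=0$. Each $V_X$ is Hermitian and acts on a set $X$ of at most $r$ sites, and
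\begin{equation}
\sum_{X\ni i}|V_X|_1\le J\quad\text{for all } i .
\label{J}
\end{equation}
Here $|\cdot|_1$ denotes the $\ell^1$ norm of a vector in the basis $\ket{\alpha}$, or the induced norm of a matrix (its largest absolute column sum). The constants $q,r,J,\Delta,\Delta'$ do not depend on $N$. Any lattice, quenched disorder and summable long-range couplings are allowed.

The observable is $\hat K_t=\int_0^t dt'\,\hat k(t')$. Following Ref.~\onlinecite{Hickey2013}, its (Keldysh-ordered) moments are generated by
\begin{equation}
Z_t=\langle T_t^\dagger T_t\rangle,\quad
T_t=e^{-it\hat H(z)},\quad z=\lambda+\frac{is}{2},
\label{Z}
\end{equation}
where $s$ is the counting field. Dynamical transitions are the singularities of the scaled cumulant generating function
\begin{equation}
\tilde\theta(\lambda,s)=\lim_{N,t\to\infty}\frac{1}{Nt}\log Z_t .
\label{theta}
\end{equation}
The shift of $k_i$ only adds a term linear in $s$. We write $y=s/2$ and work in the half-plane $\mathbb H=\{z:y>0\}$. Negative $s$ is covered by reversing the signs of $\hat k$ and $\lambda$, provided the highest level of $k_i$ is non-degenerate.

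We treat both the {\em time-first} order of limits, used in Ref.~\onlinecite{Hickey2013}, and the {\em size-first} order. In either, the initial state can be any $\rho\ge e^{-bN}$, with $b$ independent of $N$ and locally bounded in $\lambda$. This includes Gibbs states at any non-zero temperature. In the time-first order we also allow any pure state that is analytic in $\lambda$ and tends to $\ket{\Omega}$ as $\lambda\to-\infty$. Examples are $\ket{\Omega}$ itself and the even-parity Ising ground state of Ref.~\onlinecite{Hickey2013}.

At this level of generality the limit $N\to\infty$ need not exist. However, every sequence of sizes has a subsequence along which Eq.~(\ref{theta}) converges, in the local $L^1$ sense on $\mathbb H$, and our results hold for {\em every} such limit. Its value at a point is defined by averaging over a shrinking disc, so it agrees with the pointwise limit whenever that exists and is continuous. For translation-invariant chains of finite range we prove that the size-first limit exists pointwise, and no subsequence is needed (see Methods).

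Two elementary quantities control the outcome. The first is the spectral width of $\hat V$ per site, $W\le 2J$. The second is
\begin{equation}
c_1=\lim_{N\to\infty}\frac1N\sum_{\alpha\ne\Omega}
\frac{|\bra{\alpha}\hat V\ket{\Omega}|^2}{k_\alpha}.
\label{c1}
\end{equation}
Only terms with $\Delta\le k_\alpha\le r\Delta'$ contribute, so $c_1>0$ exactly when the energy variance of $\ket{\Omega}$ is extensive. Our main result consists of the following four statements, proved in the Methods.

(i) {\em Zeno phase.} For $z\in\mathbb H$ with $|z|>R_0\equiv35rJ/\Delta$,
\begin{equation}
\tilde\theta=2\im f(z),\qquad f(z)=\sum_{n\ge0}c_nz^{-n}.
\label{Zeno}
\end{equation}
The series converges, and for real $z<-R_0$ it is the ground-state energy per site. Its coefficient $c_1$ is given by Eq.~(\ref{c1}).

(ii) {\em Sum rules.} There is a positive measure $\mu$ on $\mathbb H$, with support $\mathcal D$ in the half-disc $|w|\le R_0$, such that on all of $\mathbb H$
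\begin{equation}
\tilde\theta=-2\int\log\left|\frac{z-\bar w}{z-w}\right|d\mu(w).
\label{Green}
\end{equation}
For every $n\ge1$ it satisfies
\begin{equation}
\int\im(w^n)\,d\mu=\frac{nc_n}{2},\qquad
\mu(\mathbb H)\le\frac{W}{2\pi}.
\label{moments}
\end{equation}

(iii) {\em Continuum of transitions.} If $c_1=0$, then $\tilde\theta=0$ on $\mathbb H$. Suppose that $c_1>0$. Define the Zeno phase $\mathcal Z$ as the unbounded component of $\mathbb H\setminus\mathcal D$, and let $\Gamma$ be its boundary in $\mathbb H$. Then $\Gamma$ is non-empty, $\tilde\theta(\lambda,s)$ is non-analytic at each of its points, and every connected component of $\Gamma$ has an end point on the axis $s=0$. The largest counting field $s_*$ on $\Gamma$ obeys
\begin{equation}
\frac{2\pi c_1}{W}<s_*\le 2R_0 .
\label{height}
\end{equation}

(iv) {\em Singularity in the counting field.} If $c_1>0$ and $0<s_1<s_*$, there is a value of $\lambda$ at which $\tilde\theta$, as a function of $s$ alone, is non-analytic at some $s\ge s_1$.

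The mechanism is electrostatic. By Eq.~(\ref{Green}), $-\tilde\theta$ is the potential of positive charges above an earthed conductor, the axis $s=0$, where the evolution is unitary. The far field is given by perturbation theory, which fixes the total dipole moment of the charges and their images to be $c_1$. So charge must be present, while by (i) there is none far away. An analytic charge density cannot do both. A finite system already has singularities where the slowest decay rates cross. The bounds above show that these cannot be smoothed out, collapse onto $s=0$ or escape to infinity as $N\to\infty$.

The Ising chain provides a check. Here $\hat V=-\sum_i\sigma_i^z\sigma_{i+1}^z$ and $k_i=\sigma_i^x+1$, and the solution of Ref.~\onlinecite{Hickey2013} reads
\begin{equation*}
\tilde\theta=-s+\frac2\pi\int_0^\pi dp\,
\Big|\im\sqrt{(z-\cos p)^2+\sin^2p}\,\Big| .
\end{equation*}
The integrand is harmonic in $\mathbb H$ except on the segment $\lambda=\cos p$, $y\le\sin p$, near which it behaves as $y|\lambda-\cos p|/(\sin^2p-y^2)^{1/2}$. Taking the Laplacian gives
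\begin{equation}
d\mu=\frac{y\,d\lambda\,dy}{\pi^2\sqrt{(1-\lambda^2)(1-\lambda^2-y^2)}},
\quad |z|<1 .
\end{equation}
Thus $\mathcal D$ is the dynamically ordered phase of Ref.~\onlinecite{Hickey2013} and $\Gamma$ is its semicircle. Equation~(\ref{moments}) gives $c_1=1/4$ and $c_3=1/64$, the known coefficients of the ground-state energy. The total charge is $2/\pi^2$, below the bound $1/\pi$.

Now keep the same observable and take, on any lattice,
\begin{equation}
\hat V=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-g\sum_i\sigma_i^z ,
\label{Ising}
\end{equation}
with summable translation-invariant couplings of either sign. Equation~(\ref{c1}) gives $c_1=\frac18\sum_jJ_{ij}^2+\frac12g^2$, and $W\le\sum_j|J_{ij}|+2|g|$. Every such model with $\hat V\neq0$ therefore has a continuum of transitions, with
\begin{equation}
s_*>\frac\pi4\,\frac{\sum_jJ_{ij}^2+4g^2}{\sum_j|J_{ij}|+2|g|}.
\end{equation}
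This covers the two chaotic chains with transverse monitoring of Ref.~\onlinecite{Malakar2024}. It also covers the nearest-neighbour model in every dimension, for which $s_*>\pi/4$ at unit coupling and $g=0$. For independent spins, $J_{ij}=0$, one has $\tilde\theta=-s+2|\im(z^2+g^2)^{1/2}|$, and $\Gamma$ is the segment $\lambda=0$, $0<s\le2|g|$. The constant in the lower bound (\ref{height}) is therefore within a factor $4/\pi$ of the best possible.

The result also applies to the {\em longitudinal} magnetisation of a chain in a transverse field $g$. In that case $\lambda$ is a longitudinal field and $c_1=g^2/2$. Reference~\onlinecite{Malakar2024} studied this problem at $\lambda=0$ and $g<1$, and saw no transition. By (iv), one must appear when $\lambda$ is varied.

We next relate $\Gamma$ to the statics. Let $\lambda_-$ be the leftmost point at which the closure of $\mathcal D$ meets the axis. Points just above the axis and to the left of $\lambda_-$ lie in $\mathcal Z$, so $\lambda_-$ is also the leftmost end point of $\Gamma$. Summing the series for $-f'$ with Eq.~(\ref{moments}) gives the ground-state expectation value
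\begin{equation}
\lim_{N\to\infty}\frac{\langle\hat k\rangle}{N}
=\int\frac{2\im w}{(\lambda-w)(\lambda-\bar w)}\,d\mu(w)
\label{static}
\end{equation}
for $\lambda<-R_0$. The right-hand side is analytic for all $\lambda<\lambda_-$. Suppose the polarised static phase ends at a critical point $\lambda_c$ through which its energy cannot be continued analytically. It follows that $\lambda_-\le\lambda_c$. Coming from large negative fields, one meets an end point of $\Gamma$ no later than the static critical point. The Ising chain has $\lambda_-=\lambda_c$, but equality is not general. Adding to it free spins with $V_i=\lambda_0k_i-\sigma_i^z$ and $\lambda_0<-1$ moves $\lambda_-$ to $\lambda_0$ and creates no static singularity.

The sum rules can be probed through quantum jumps. As shown in Ref.~\onlinecite{Hickey2013}, $Z_t$ is the probability of observing no jump \cite{Plenio1998} in an open system with $\sum_iL_i^\dagger L_i=s\hat k$. Then $-\tilde\theta$ is the decay rate per site of this probability, and $\lambda$ is a detuning. Integrating Eq.~(\ref{Green}) over $\lambda$ (see Methods) gives
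\begin{align}
\Phi(s)&\equiv2\pi c_1+\int_{-\infty}^{\infty}\tilde\theta(\lambda,s)\,d\lambda\nonumber\\
&=2\pi\int\max(2\im w-s,0)\,d\mu(w).
\label{Phi}
\end{align}
For all $s\ge s_*$ the area under the decay rate, plotted against detuning, is exactly $2\pi c_1$. For all $s<s_*$ it is strictly smaller. The deficit $\Phi$ is thus an order parameter in the conventional sense, and its reference value (\ref{c1}) can be read off the Hamiltonian.

In summary, the continuum of transitions found in the Ising chain has a counterpart in every spin system of the form (\ref{H}) whose polarised state has extensive energy fluctuations. The argument does not determine the order of the transitions or their effect on entanglement. Nor does it fix the shape of $\Gamma$, which the examples show can be an arc or a segment at a single value of $\lambda$. It remains open whether the square-root singularity of the Ising chain survives interactions, and whether the two orders of limits always agree for $|z|\le R_0$.

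\section*{Methods}

\noindent
\textbf{Expansion about the polarised state---} This step adapts the fixed-point form of the Kirkwood--Thomas method \cite{Kirkwood1983,Datta2002,Yarotsky2004,Bravyi2008}. We give it in full because we need a bound on the evolution operator. Let $R=14rJ/\Delta$ and $|z|\ge R$.

Write $i\in\alpha$ if site $i$ is excited in $\ket{\alpha}$, and let $|\alpha|$ be the number of such sites, so that $k_\alpha\ge\Delta|\alpha|$. The operators $a_\alpha=\prod_{i\in\alpha}\ket{\alpha_i}\bra{\Omega_i}$ commute with each other, have unit norm, and obey $[\hat k,a_\alpha]=k_\alpha a_\alpha$. For $C=\sum_{\alpha\ne\Omega}C_\alpha a_\alpha$ define
\begin{equation*}
\|C\|_*=\max_i\sum_{\alpha\ni i}|C_\alpha|,\qquad
\tilde V=e^{-C}\hat Ve^{C}.
\end{equation*}
Since $e^{-C}\hat ke^{C}=\hat k+[\hat k,C]$, the vector $e^C\ket{\Omega}$ is an eigenvector of $\hat H(z)$, with eigenvalue $E_0=\bra{\Omega}\tilde V\ket{\Omega}$, provided that
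\begin{equation}
C_\alpha=\frac{\bra{\alpha}\tilde V\ket{\Omega}}{zk_\alpha}
\quad\text{for all }\alpha\ne\Omega .
\label{KT}
\end{equation}

Expand $\tilde V$ in nested commutators. The term of order $n$ is $1/n!$ times a multilinear form in $n$ copies of $C$, built from the vectors
\begin{equation*}
[\cdots[V_X,a_{\beta_1}],\dots,a_{\beta_n}]\ket{\Omega}.
\end{equation*}
Such a vector vanishes unless every $\beta_j$ meets $X$. Its $\ell^1$ norm is at most $2^n|V_X|_1$. Outside $X$, each of its components $\alpha$ is excited exactly on the union of the $\beta_j$.

Take $n$ arguments of unit norm $\|\cdot\|_*$, and sum the moduli of the components $\alpha\ni i$ with weight $1/|\alpha|$. Each sum over a $\beta_j$ meeting $X$ gives at most $r$, so the terms with $i\in X$ contribute at most $J(2r)^n$. In the remaining terms $i\in\beta_j\setminus X$ for one of $n$ choices of $j$, and then $|\alpha|\ge|\beta_j\setminus X|\ge|\beta_j|/(2r)$. The sum over the other $\beta$'s gives at most $r^{n-1}$, and the sum over $X$ meeting $\beta_j$ at most $J|\beta_j|$. These terms therefore contribute at most $2nJ(2r)^n$.

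The map defined by the right-hand side of Eq.~(\ref{KT}) is thus majorised by the power series
\begin{equation*}
\frac{J}{\Delta|z|}(1+4rx)e^{2rx},\qquad x=\|C\|_* .
\end{equation*}
At $x=1/(4r)$ this is at most $\kappa/(4r)$ and its derivative is at most $\kappa$, where $\kappa=8\sqrt e/14<1$. So the map is a contraction of the ball $\|C\|_*\le1/(4r)$. Its fixed point is a uniform limit of iterates, and is therefore holomorphic in $1/z$ on a neighbourhood of $|1/z|\le1/R$.

Only the terms of $C$ that meet $X$ enter $\tilde V_X=e^{-C}V_Xe^C$, so $|\tilde V_X|_1\le\sqrt e\,|V_X|_1$ and $|E_0|\le\sqrt eJN$. By Montel's theorem $E_0/N$ converges along a subsequence to a function $f$ holomorphic in $1/z$. Inserting the lowest order of Eq.~(\ref{KT}) in $E_0=\bra{\Omega}\hat Ve^C\ket{\Omega}$ gives Eq.~(\ref{c1}).

Now set $A(z)=[\hat H(z)-E_0(z)]/z$. Acting on $\ket{\alpha}=a_\alpha\ket{\Omega}$ and commuting $a_\alpha$ to the left, we find
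\begin{equation*}
e^{-C}Ae^{C}=-\hat k+B/z,\qquad
B\ket{\alpha}=[\tilde V,a_\alpha]\ket{\Omega}.
\end{equation*}
Only sets $X$ meeting $\alpha$ contribute to the commutator, so the $\ell^1$ norm of $B\ket{\alpha}$ is at most $2\sqrt eJ|\alpha|\le Rk_\alpha$. Hence $|1+\eta(-\hat k+B/z)|_1\le1$ for small $\eta>0$. Taking powers gives $|e^{x(-\hat k+B/z)}|_1\le1$ for $x\ge0$. The operator norm $\|\cdot\|$ is at most $q^{N/2}|\cdot|_1$, and $\|e^{\pm C}\|\le e^{N/4}$. Therefore
\begin{equation}
\|e^{xA(z)}\|\le M\equiv(eq)^{N/2},\quad x\ge0,\ |z|\ge R.
\label{semigroup}
\end{equation}
For real $z$ the operator $A$ is Hermitian, and Eq.~(\ref{semigroup}) forces $A\le0$. So $E_0$ is the ground-state energy for $z\le-R$.

\medskip\noindent
\textbf{Real-time evolution in the Zeno phase---} We need a bound in real time that holds for arbitrarily small $s$. We obtain it from the Phragm\'en--Lindel\"of principle. This states that a function holomorphic in a sector of opening less than $\pi$, continuous up to the edges and of at most exponential growth, is bounded by its supremum on the edges.

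The map $\xi=(z-R)/(z+R)$ sends $\{|z|>R,\ y>0\}$ onto the first quadrant, and $A$ is bounded there at fixed $N$. Consider $e^{-ix\xi A}$ as a function of $\xi$, with $x\ge0$. On the real edge $z$ is real and the operator is unitary. On the imaginary edge Eq.~(\ref{semigroup}) applies. Its norm is therefore at most $M$ throughout. The same argument works with the variable $-1/\xi$, which ranges over the second quadrant.

Fix $z$ and let $\varphi=\arg\xi$. We have shown that $\|e^{-i\zeta A(z)}\|\le M$ on the rays $\arg\zeta=\varphi$ and $\arg\zeta=\pi-\varphi$. A third use of the principle, now in $\zeta$, extends the bound to the sector between them. Since $\sin\varphi=2Ry/|z^2-R^2|$, this sector contains $\zeta=tz$ whenever $|z^2-R^2|\ge2R|z|$. That is the case for $|z|\ge5R/2=R_0$. As $E_0$ is an eigenvalue, we conclude that for such $z\in\mathbb H$ and all $t\ge0$,
\begin{equation}
e^{t\im E_0}\le\|T_t\|\le(eq)^{N/2}e^{t\im E_0}.
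\label{realtime}
\end{equation}

\medskip\noindent
\textbf{Limits of long time and large size---} For $\rho\ge e^{-bN}$ we have
\begin{equation}
e^{-bN}\|T_t\|^2\le Z_t\le\|T_t\|^2 .
\label{sandwich}
\end{equation}
In the time-first order $t^{-1}\log Z_t$ then tends to $2\max\im E$, taken over the set $\Lambda(z)$ of all eigenvalues of $\hat H(z)$.

For a pure state $\ket{\psi(\lambda)}$ the maximum runs over the eigenvalues whose spectral projector satisfies $P_E(z)\ket{\psi(\lambda)}\ne0$. Factor $\det[E-\hat H(z)]$ into irreducible polynomials. Away from finitely many $z$ the roots and their projectors are locally holomorphic, and continuation in $z$ connects all roots of one factor. The vector $P_E(\lambda+iy)\ket{\psi(\lambda)}$ is real-analytic, so if it vanishes on a set of positive area it vanishes on an open set. Continuing first in $z$ at fixed $\lambda$, and then in $\lambda$, shows that it then vanishes identically for every root of that factor. Let $\Lambda(z)$ be the set of roots of the other factors. The previous formula for the limit then holds for almost every $z$. Moreover $E_0\in\Lambda$, because its projector tends to $\ket{\Omega}\bra{\Omega}$ as $\lambda\to-\infty$.

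It is useful to make time complex. For $z,\tau\in\mathbb C$ define
\begin{equation*}
u_N(z,\tau)=\frac1N\times
\begin{cases}
\max_{E\in\Lambda(z)}\im(\tau E), & \text{time-first},\\[2pt]
\log\|e^{-i\tau\hat H(z)}\|, & \text{size-first}.
\end{cases}
\end{equation*}
Both functions have two properties.

(a) They are subadditive in $\tau$ and bounded in modulus by $(J+\Delta'|z|)|\tau|$. Hence they are Lipschitz in $\tau$, uniformly in $N$.

(b) If $\tau(z)$ is a complex affine function, then $u_N(z,\tau(z))$ is subharmonic in $z$. This holds because the logarithms of the norm and of the spectral radius of a holomorphic matrix function are subharmonic \cite{Vesentini1968,Aupetit1991}. For pure states one replaces $\hat H(z)$ by the companion matrix of the polynomial that defines $\Lambda$.

A locally uniformly bounded sequence of subharmonic functions has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function \cite{Hormander}. Choose one subsequence on which $u_N(\cdot,\tau)$ converges for a countable dense set of $\tau$, and on which $E_0/N$ and the spectral width per site converge. By (a) there is then a limit $u_\infty(\cdot,\tau)$ for every $\tau$. A subharmonic function equals the limit of its disc averages, so (a) holds for $u_\infty$ at every point. By the Lipschitz bound, $u_\infty(z,\tau(z))$ is the $L^1_{\rm loc}$ limit of $u_N(z,\tau(z))$ and is also the limit of its own disc averages. So (b) holds as well.

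In the time-first order put $u=u_\infty$. In the size-first order put $u(z,\tau)=\lim_{t\to\infty}u_\infty(z,t\tau)/t$. This limit exists by subadditivity, and it is decreasing along $t=2^n$, which preserves (b). In both cases $u$ satisfies (a) and (b) and is positively homogeneous in $\tau$, hence convex in $\tau$. The factor $e^{-bN}$ in Eq.~(\ref{sandwich}) changes $(Nt)^{-1}\log Z_t$ by at most $b/t$, so
\begin{equation}
\tilde\theta=2u(z,1)\equiv-2v(z).
\end{equation}
Equation~(\ref{realtime}) now gives statement (i) in both orders.

For translation-invariant chains the size-first limit needs no subsequence, by an argument of the type due to Araki \cite{Araki1969}. Group the sites so that the Hamiltonian is a sum of nearest-neighbour terms of norm at most $L$. Let $H'$ be $\hat H(z)$ with the coupling $V_0$ on one bond removed. In a nested commutator of $H'$ with $V_0$, an operator on $\ell$ consecutive bonds fails to commute with at most these $\ell$ terms and two adjacent ones. The number of non-zero terms is thus bounded by a sequence with exponential generating function $G(x)=\exp[x+2(e^x-1)]$. This gives $\|e^{i\tau H'}V_0e^{-i\tau H'}\|\le\|V_0\|G(2L|\tau|)$. In the interaction picture, removing the bond therefore changes $Nu_N$ by an amount bounded independently of $N$. Since the norm is multiplicative on tensor products, $Nu_N$ is additive in $N$ up to a bounded error. Hence $u_N$ converges locally uniformly.

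\medskip\noindent
\textbf{Sum rules---} The function $v$ is superharmonic, and $0\le\hat k\le\Delta'N$ implies $0\le v\le\Delta'y$ on $\mathbb H$. By the Riesz decomposition \cite{Ransford}, a non-negative superharmonic function on $\mathbb H$ is the Green potential of $\mu=-\nabla^2v/2\pi$ plus a harmonic function lying between $0$ and $v$. Here $\nabla=(\partial_\lambda,\partial_y)$. Since $v$ tends to zero on the real axis and, by (i), at infinity, the harmonic part vanishes. This proves Eq.~(\ref{Green}), and (i) confines $\mathcal D$ to $|w|\le R_0$.

For $|z|>R_0$ we have
\begin{equation*}
\log\left|\frac{z-\bar w}{z-w}\right|
=-\im\sum_{n\ge1}\frac{2\im(w^n)}{nz^n}.
\end{equation*}
Finiteness of $v$ gives $\int\im w\,d\mu<\infty$, and $|\im(w^n)|\le nR_0^{n-1}\im w$ on $\mathcal D$. We may therefore integrate term by term. Comparison with Eq.~(\ref{Zeno}) gives the moments in Eq.~(\ref{moments}). Next, the elementary integral
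\begin{equation}
\frac12\int_{-\infty}^\infty\log\frac{x^2+a^2}{x^2+a'^2}\,dx
=\pi(|a|-|a'|)
\label{logint}
\end{equation}
gives
\begin{equation}
\frac1y\int v(\lambda+iy)\,d\lambda
=2\pi\int\min\Big(1,\frac{\im w}{y}\Big)d\mu .
\label{area}
\end{equation}
Together with the first moment, this is Eq.~(\ref{Phi}).

To bound the total charge, apply Eq.~(\ref{area}) to the time-first function $v_N=-u_N(z,1)$ of a finite system, for which the same derivation holds. The right-hand side is largest as $y\to0$. The eigenvalues of $\hat H(z)$ can be labelled so that they are holomorphic near the whole real axis \cite{Kato}. Let $E_\pm$ be the branches equal to $E_0$ for $\pm\lambda>R$. By continuation both belong to $\Lambda$, so
\begin{equation*}
\limsup_{y\to0}\,v_N(\lambda+iy)/y\le-E_\pm'(\lambda)/N .
\end{equation*}
The ratio $v_N/y$ is at most $\Delta'$ and is $O(\lambda^{-2})$ at large $|\lambda|$, so the limit can be taken under the integral. Use $E_-$ for $\lambda<0$ and $E_+$ for $\lambda>0$. The contributions from infinity cancel, leaving
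\begin{equation*}
\frac1y\int v_N\,d\lambda\le\frac{E_+(0)-E_-(0)}{N}
\quad\text{for all }y>0 .
\end{equation*}
Both $E_\pm(0)$ are eigenvalues of $\hat V$. In the limit, the left-hand side of Eq.~(\ref{area}) is therefore at most $W$ for almost every $y$. The same holds in the size-first order, because the norm of $T_t$ is at least its spectral radius. Letting $y\to0$ gives $2\pi\mu(\mathbb H)\le W$, which completes (ii).

\medskip\noindent
\textbf{Structure of the phase boundary---} The first moment shows that $\mu=0$ if and only if $c_1=0$. Let $c_1>0$, so that $\mathcal D$ is non-empty. Its highest points belong to $\Gamma$, and $\Gamma\subset\mathcal D$. Suppose $v$ were real-analytic on a disc about a point of $\Gamma$. Then $\nabla^2v$ would be analytic there and zero on an open subset, hence zero on the disc. This contradicts $\Gamma\subset\mathcal D$.

We now show that $\mathcal D$ has no islands. The idea is that an island of charge would make the energy of the dominant state multivalued around it. Define that energy by
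\begin{equation}
\varepsilon(z)=\lim_{\eta\downarrow0}\frac{u(z,1+i\eta)-u(z,1)}{\eta},
\end{equation}
which exists by convexity. We claim that $\varepsilon-iv$ is holomorphic on $\mathbb H\setminus\mathcal D$. This is a large-size version of the known principle that the peripheral spectrum of a holomorphic family is constant when its spectral radius is \cite{Aupetit1991}.

On a disc in $\mathbb H\setminus\mathcal D$ write $u(z,1)=\im F(z)$ with $F$ holomorphic. The function $\tilde u=u-\im(\tau F)$ satisfies (b), is convex and homogeneous in $\tau$, and vanishes at $\tau=1$. Put $\gamma=\varepsilon-\re F$. Let $l(z)$ be complex affine and $h=\im l$. Where $h>0$, homogeneity gives
\begin{equation*}
\lim_{\eta\downarrow0}\eta^{-1}\tilde u\big(z,1+\eta l(z)\big)=h(z)\gamma(z).
\end{equation*}
By convexity this limit is decreasing, so $h\gamma$ is subharmonic where $h>0$. The choice $h=1$ shows that $\gamma$ is subharmonic.

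Next choose $h=\mathbf n\cdot(\lambda,y)-a$, with $\mathbf n$ a unit vector. On the strip $0<h<\delta$ we get, in the sense of distributions,
\begin{equation*}
0\le h\nabla^2\gamma+2\,\mathbf n\cdot\nabla\gamma
\le\delta\,\nabla^2\gamma+2\,\mathbf n\cdot\nabla\gamma .
\end{equation*}
As $a$ varies these strips cover the disc, so the last expression is non-negative on all of it. Letting $\delta\to0$ gives $\mathbf n\cdot\nabla\gamma\ge0$ for every $\mathbf n$. Hence $\gamma$ is constant, which proves the claim.

Suppose that a component of $\mathcal D$ does not accumulate on the real axis. It is then compact. By the \v{S}ura-Bura theorem \cite{Burckel} it lies in a compact set $\mathcal D'\subset\mathcal D$ that is relatively open in $\mathcal D$. Take a smooth function $\chi$ of compact support in $\mathbb H$, equal to one near $\mathcal D'$ and to zero near the rest of $\mathcal D$. Its gradient is supported away from $\mathcal D$, so the Cauchy--Riemann equations and an integration by parts give
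\begin{align*}
2\pi\mu(\mathcal D')&=\int\nabla v\cdot\nabla\chi\;d\lambda\,dy\\
&=\int(\partial_y\varepsilon\,\partial_\lambda\chi
-\partial_\lambda\varepsilon\,\partial_y\chi)\,d\lambda\,dy=0 .
\end{align*}
This is impossible, since $\mathcal D$ is the support of $\mu$. So every component of $\mathcal D$ accumulates on the axis.

It follows that the complement of $\mathcal Z$ in the Riemann sphere is connected. Indeed, every component of $\mathcal D$ is attached to the closed lower half-plane, and every bounded component of $\mathbb H\setminus\mathcal D$ is attached to one or the other. A domain with connected complement has a connected boundary \cite{Burckel}. In a compact connected metric space, the closure of each component of a proper open subset meets the complement of that subset \cite{Nadler}. Applied to $\Gamma\subset\partial\mathcal Z$, this shows that every component of $\Gamma$ accumulates on the real axis.

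Finally, $\mathcal D$ contains points below the height $s_*$. Equation~(\ref{moments}) then gives
\begin{equation*}
c_1=\int2\im w\,d\mu<s_*\mu(\mathbb H)\le\frac{s_*W}{2\pi},
\end{equation*}
which completes (iii).

\medskip\noindent
\textbf{Singularity in the counting field---} Put $y_1=s_1/2$. Suppose, contrary to (iv), that for every $\lambda$ the function $y\mapsto v(\lambda+iy)$ is analytic at all $y\ge y_1$. Let
\begin{equation*}
\lambda_1=\sup\{\re w:\ w\in\mathcal D,\ \im w>y_1\}.
\end{equation*}
The function $v(\lambda_1+iy)$ extends holomorphically in $y$ to a neighbourhood of $[y_1,2R_0]$. The real part of the extension gives a harmonic function $h$ on a rectangle
\begin{equation*}
Q=\{|\lambda-\lambda_1|<\delta,\ y_1<y<2R_0\},
\end{equation*}
with $h=v$ on the line $\lambda=\lambda_1$. The difference $v-h$ is harmonic in the right half of $Q$. It tends to zero in $L^1(dy)$ as $\lambda\downarrow\lambda_1$, because Eqs.~(\ref{Green}) and (\ref{logint}) give
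\begin{equation*}
\int_0^\infty|v(\lambda+iy)-v(\lambda_1+iy)|\,dy
\le2\pi\mu(\mathbb H)|\lambda-\lambda_1| .
\end{equation*}
Smooth $v-h$ in $y$, apply Schwarz reflection, and remove the smoothing. This shows that $v$ continues from the right half of $Q$ to a harmonic function $\tilde v$ on all of $Q$.

For $y>R_0$ the function $v$ is itself harmonic, so $v=\tilde v$ across the top of $Q$. On each vertical line both are analytic in $y$, so $v=\tilde v$ on $Q$. Then $\mathcal D$ does not meet $Q$, which contradicts the definition of $\lambda_1$. This proves (iv).

\end{document}
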